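\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\allowdisplaybreaks[3]

\begin{document}

\title{Large Values and Moments of Exponential Sums\\
Related to Cusp Forms of Almost Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum of the first $M$ normalized Fourier coefficients of a holomorphic cusp form is expected to be $\ll M^{1/4+\eps}$. For forms of even weight on the full modular group the known exponent has remained $1/3$, and the moments are known to have the expected order only up to the eighth. We pass both limits for cusp forms of almost every real weight, for instance for almost all positive powers of Dedekind's $\eta$-function.

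Outside a set of weights of Hausdorff dimension less than one, the sums are $\ll M^{1/3-1/60000}$, and the same power is saved uniformly for rational twists with small denominators. For almost every weight, the tenth moment satisfies the expected bound $\ll M^{7/2+\eps}$. Both results are unconditional, and come from a large value estimate in which the weight and the length of the sum vary together. The case of a prescribed weight, in particular of an even integer, remains open.
\end{abstract}

\section{Introduction}

\subsection{Sums of Fourier coefficients and the exponent $1/3$}

By a cusp form of weight $\kappa\in\mathbb R_+$ we mean a holomorphic function $F$ on the upper half-plane for which $(\Im z)^{\kappa/2}\,|F(z)|$ is bounded and invariant under $\mathrm{SL}(2,\mathbb Z)$. These are the cusp forms for the full modular group with an arbitrary unitary multiplier system \cite{Rankin1977}. For some $\theta\in\left]0,1\right]$ there is an expansion
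\[F(z)=\sum_\nu a(\nu)\,\nu^{(\kappa-1)/2}\,e(\nu z),\]
where $\nu$ runs over $\theta$, $\theta+1$, $\theta+2$, \dots. We study the sums
\[A\!\left(M,\frac hk\right)=\sum_{\nu\leq M}a(\nu)\,e\!\left(\frac{\nu h}k\right),\]
where $h$ and $k\geq1$ are coprime integers. For a fixed twist their conjectured size is $M^{1/4+\eps}$, as in the divisor and circle problems.

Suppose first that $\kappa$ is even and $\theta=1$. The truncated Voronoi identity and Deligne's bound \cite{Deligne1974} then give
\begin{equation}\label{classical}
A\!\left(M,\frac hk\right)\ll k^{2/3}\,M^{1/3+\eps};
\end{equation}
see Chapter 1 of Jutila's monograph \cite{Jutila1987}. For $k=1$, Hafner and Ivi\'c \cite{HafnerIvic1989} removed the $\eps$, and Rankin \cite{Rankin1989} and Wu \cite{Wu2009} saved small powers of $\log M$. Vesalainen \cite{Vesalainen2017}, whose paper is our starting point, saved a power of $M$ for denominators beyond $M^{1/10}$. He also proved large value and moment estimates, and for a fixed twist these give the expected order for all moments up to the eighth.

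No power saving in \eqref{classical} seems to be known for fixed $k$; Munshi \cite{Munshi2018} calls this the Voronoi barrier. One would need cancellation in a sum of $N\asymp M^{1/3}$ Fourier coefficients against a phase of size $N^2$. For comparison, Holowinsky, Munshi and Qi \cite{HMQ2023} reach phases of size $N^{1.6365}$. The moments stop at the same barrier: by Deligne's bound, the expected estimate for any moment beyond the eighth would lower the exponent $1/3$.

\subsection{Cusp forms of real weight}

The forms of even weight are members of continuous families, such as the family $\eta^{24\theta}$ of weight $12\theta$, which contains the discriminant function. Such families are the subject of Bruggeman's book \cite{Bruggeman1994}, and Vardi \cite{Vardi1993} used variation of the weight to study Dedekind sums.

For a general real weight there is no multiplicativity, and the best classical bound for the coefficients is the Rankin--Selberg bound $a(\nu)\ll\nu^{3/10+\eps}$. The argument leading to \eqref{classical} then only gives the exponent $2/5$, which Jutila's transformation method lowers to $3/8$. To our knowledge, even the exponent $1/3$ has not been obtained for a set of weights of positive measure.

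\subsection{What is proved here}

We show that for almost every weight the exponent is smaller than $1/3$, and that the tenth moment has the expected order. This falls short of the classical problem, since the exceptional set might contain the even integers.

The reason for varying the weight is the following. The terms of the Voronoi series have phases $2\sqrt{(n+\theta)x}$, which move quickly with $\theta$, whereas the coefficients move slowly. Therefore the coefficients can resonate with the phases only for few values of $\theta$. The slow variation is made precise in Lemma \ref{separation}. This disposes of the terms with $n\asymp x^{1/3}$, where the barrier lies.

In the absence of Deligne's bound the later terms of the series must be treated as well. For these we cut an integral of $F$ into pieces attached to continued fractions, and apply a modular transformation to each piece. This is a variant of the method of Jutila \cite{Jutila1987}. For a single weight it leads to the exponent $1/6$ which appears in the short sum estimate of Ernvall-Hyt\"onen and Karppinen \cite{EHK2008} and in the twisted horocycle averages of Flaminio, Forni and Tanis \cite{FFT2016}. Here the dissection has to serve many weights at once, and it is designed so that the multiplier systems take few values. The outcome is exactly the exponent $1/3$. To get below it, we extract cancellation from the off-diagonal terms, an idea used for a single form in \cite{HMQ2023}.

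The large value arguments follow the Hal\'asz--Montgomery method with Huxley's subdivision, as in Ivi\'c \cite{Ivic1983} and in \cite{Vesalainen2017}. Lemma \ref{orthogonality} contains discrete forms of the Stein--Tomas argument \cite{Tomas1975} and of the Kolmogorov--Seliverstov--Plessner argument as used by Carleson \cite{Carleson1980}.

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$, and use $\ll$, $\gg$, $\asymp$ and $O$ in the standard way. The letter $\eps$ stands for a small positive number which need not be the same in different formulae. When a hypothesis contains a factor $X^\eps$, the $\eps$'s arising in the proof are taken much smaller than that one. The norm in $L^2[0,1]$, or in another Hilbert space, is $\|\cdot\|$.

Powers of $\eta$ are defined through
\begin{equation}\label{logeta}
\log\eta^{24}(z)=2\pi iz-24\sum_{m=1}^\infty\frac1m\cdot\frac{e(mz)}{1-e(mz)},
\end{equation}
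and other powers by the principal branch. In Theorems \ref{pointwise}--\ref{short} the implicit constants depend on $F$ and $\eps$. In Theorems \ref{tenth} and \ref{short} they also depend on $h/k$, and in the latter on $\sigma$.

\section{The results}

Our first theorem saves a power over \eqref{classical}.

\begin{theorem}\label{pointwise}
Let $\delta=1/60000$. For all weights $\kappa$ outside a set of Hausdorff dimension at most $1-10^{-5}$, every cusp form of weight $\kappa$ satisfies
\[A\!\left(M,\frac hk\right)\ll k^{2/3}\,M^{1/3-\delta}+k\,M^{3/10+\eps},\]
uniformly for $M\geq1$ and coprime integers $h$ and $k\geq1$. In particular,
\[\sum_{\nu\leq M}a(\nu)\ll M^{1/3-\delta}.\]
\end{theorem}

\noindent
This is smaller than the right-hand side of \eqref{classical} by a power of $M$ in the whole range $k\leq M^{1/10-\eps}$, in which \cite{Vesalainen2017} has no power saving for even weights. We have not optimized $\delta$. For moments the gain is larger.

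\begin{theorem}\label{tenth}
For almost every weight $\kappa$, every cusp form of weight $\kappa$ satisfies, for each fraction $h/k$ and all $M\geq1$,
\[\int\limits_M^{2M}\left|A\!\left(x,\frac hk\right)\right|^{10}\dd x\ll M^{7/2+\eps}.\]
\end{theorem}

\noindent
Thus the conjectured bound $x^{1/4+\eps}$ holds in the mean of order ten. For an even weight the same estimate would give the pointwise exponent $7/22$.

The saving in Theorem \ref{pointwise} is small only because so little is known about the coefficients in short intervals. The next result isolates this difficulty.

\begin{theorem}\label{short}
Let $4/13\leq\sigma<1/3$. For all weights $\kappa$ outside a set of Hausdorff dimension at most $2/\sigma-6$, every cusp form of weight $\kappa$ satisfies, for each fraction $h/k$ and all $M\geq1$,
\[A\!\left(M,\frac hk\right)\ll M^{\sigma+\eps}+\sum_{M<\nu\leq M+M^{\sigma+\eps}}|a(\nu)|.\]
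\end{theorem}

\noindent
Hence, among forms with $a(\nu)\ll\nu^\eps$, the exponent $4/13$ is admissible outside a set of weights of dimension at most $1/2$, and some exponent below $1/3$ is admissible outside a set of weights of dimension zero.

All three theorems follow from a large value estimate. Fix a modular form $G$ of even weight $l\geq0$ for $\mathrm{SL}(2,\mathbb Z)$ with real Fourier coefficients, and fix $\theta_0\in\left]0,1\right[$. Implicit constants may depend on $G$ and $\theta_0$. For $\theta>0$ put
\[F_\theta=\eta^{24\theta}\,G,\qquad\kappa=12\theta+l,\qquad\Phi_\theta(z)=(\Im z)^{\kappa/2}\,F_\theta(z).\]
Then $\Phi_\theta\ll1$ uniformly for $\theta\in[\theta_0,1]$. Let $X$ be large, let $|\rho|\leq1/2$, and let $D$ be an integer with $C_0\leq D\ll X^{1/2}$, where $C_0$ is a large constant. We always write
\[N=X/D^2\gg1,\qquad T=X/D=ND.\]
The part of the Voronoi series with $\nu\asymp N$ corresponds to the integral
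\[I(\theta,t)=I_{D,\rho}(\theta,t)=\frac1D\int\limits_{D+i/N}^{2D+i/N}N^{-\kappa/2}\,F_\theta(z)\left(\frac{z-\rho}D\right)^{\!\kappa-1}e\!\left(\frac t{z-\rho}\right)\dd z,\]
where $\theta\in[\theta_0,1]$ and $t\in[X,3X]$. The integrand is bounded when $\Re z\asymp D$ and $\Im z\asymp1/N$.

We call points $(\theta_r,t_r)\in[\theta_0,1]\times[X,3X]$ \emph{well spaced} if
\[D\,|\theta_r-\theta_s|+D^{-1}\,|t_r-t_s|\geq1\qquad(r\neq s),\]
and we say that they have \emph{separated weights} if $D\,|\theta_r-\theta_s|\geq1$ for $r\neq s$.

\begin{theorem}\label{large}
We have $I(\theta,t)\ll X^\eps D^{-1/2}$. Suppose that $|I(\theta_r,t_r)|\geq V>0$ at $R$ well spaced points.

\textup{(a)} If $D\leq X^{3/10}$ and $V\geq X^\eps\,T^{-1/4}$, then
\begin{equation}\label{LV1}
R\ll X^\eps\,T^{-1}\,V^{-6}.
\end{equation}
If moreover the weights are separated, then
\begin{equation}\label{LV2}
R\ll X^{-1/2+\eps}\,V^{-4},
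\end{equation}
and if in addition $D\geq X^{1/21}$, then
\begin{equation}\label{LV3}
R\ll X^\eps\,D^{-1/420}\,T^{-1}\,V^{-6}.
\end{equation}

\textup{(b)} If the weights are separated and $V\geq X^{-1/6+\eps}\,D^{-1/12}$, then
\begin{equation}\label{LV4}
R\ll X^\eps\left(D^{-2}+D\,X^{-1}\right)V^{-4}.
\end{equation}

\textup{(c)} If all the $\theta_r$ are equal and $V\geq X^{-1/4+\eps}$, then
\begin{equation}\label{LV5}
R\ll X^\eps\,D^{-1}\bigl(V^{-2}+X^{-3/2}\,V^{-10}\bigr).
\end{equation}
\end{theorem}

\section{Lemmas and known theorems}

\subsection{Results on cusp forms of real weight}

The first two lemmas are classical. We include short proofs, since $\theta$ will usually be irrational.

\begin{lemma}\label{structure}
Every non-zero cusp form is $\eta^{24\theta}\,G$, where $\theta\in\left]0,1\right]$ and $G$ is a modular form of even weight for $\mathrm{SL}(2,\mathbb Z)$.
\end{lemma}

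\begin{proof}
The function $G=F\,\eta^{-24\theta}$ has period one and is holomorphic at infinity. With $l=\kappa-12\theta$ we have $G(-1/z)=\chi\,(z/i)^l\,G(z)$ for a constant $\chi$. Applying this twice gives $\chi^2=1$. The map $z\mapsto1-1/z$ has order three and fixes $e(1/6)$, which gives $\chi^3\,e^{-\pi il/2}=1$. So $l$ is an even integer and $\chi=i^l$.
\end{proof}

The spaces of modular forms have bases with real coefficients, and countable unions do not increase Hausdorff dimension. It is therefore enough to prove Theorems \ref{pointwise}--\ref{short} for one family $F_\theta$, $\theta\in[\theta_0,1]$, with exceptional sets of $\theta$ in place of exceptional sets of $\kappa$.

\begin{lemma}\label{rankin}
For $1\leq U\leq x$ we have
\[\sum_{x<\nu\leq x+U}|a(\nu)|^2\ll\bigl(U+x^{3/5}\bigr)\,x^\eps.\]
\end{lemma}

\begin{proof}
We follow Rankin \cite{Rankin1939} and Selberg \cite{Selberg1940}. The general Dirichlet series
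\[Z(s)=\zeta(2s)\sum_\nu|a(\nu)|^2\,\nu^{-s}=\sum_\mu b(\mu)\,\mu^{-s}\]
has non-negative coefficients, and converges for $\Re s>1$ by Parseval's identity. By unfolding, $(2\pi)^{-2s}\,\Gamma(s)\,\Gamma(s+\kappa-1)\,Z(s)$ is a constant multiple of the integral of the invariant function $(\Im z)^\kappa|F(z)|^2$ against the completed Eisenstein series. It is thus invariant under $s\mapsto1-s$, and $Z$ is holomorphic, apart from a simple pole at $s=1$, and of polynomial growth in vertical strips. With $K=x^{2/5}$,
\[\sum_\mu b(\mu)\exp\!\left(-K^2\log^2\frac\mu x\right)=\frac1{2\pi i}\int\limits_{(2)}\frac{\sqrt\pi}K\,e^{s^2/4K^2}\,x^s\,Z(s)\dd s.\]
Move the line to $\Re s=-\eps$; the residue is $\ll x/K$. Apply the functional equation and integrate termwise. By Stirling's formula, where $|\Im s|\asymp Y$ the quotient of the gamma factors has size $Y^{2+4\eps}$, and its phase has second derivative $\asymp1/Y$. By the second derivative test the term $\mu$ contributes $\ll b(\mu)\,\mu^{-1-\eps}\,K^{3/2+4\eps}$. This proves the lemma for $U=x^{3/5}$, and the general case follows.
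\end{proof}

The next lemma separates the weight from the other variable at a logarithmic cost.

\begin{lemma}\label{separation}
Let $0<y\ll1$. There are functions $f_\lambda\in L^2[0,1]$, $\lambda\in\mathbb R$, such that for $\theta\in[\theta_0,1]$ and $u\in[0,1]$,
\[\Phi_\theta(u+iy)=\int\limits_{\mathbb R}f_\lambda(u)\,e(\lambda\theta)\dd\lambda,\qquad\int\limits_{\mathbb R}\|f_\lambda\|\dd\lambda\ll\log^2(2+1/y).\]
\end{lemma}

\begin{proof}
Write $z=u+iy$, $\psi(u)=(2\pi)^{-1}\,\Im\log\eta^{24}(z)$ and $Y=y^6\,|\eta(z)|^{24}$, so that
\[\Phi_\theta(z)=y^{l/2}\,G(z)\,Y^\theta\,e(\theta\psi(u)).\]
The functions $y^{l/2}\,|G(z)|\,Y^\theta\,|\log Y|^j$ are invariant under $\mathrm{SL}(2,\mathbb Z)$ and decay at the cusp. They are therefore bounded for $\theta\in[\theta_0/2,2]$ and $j\leq2$. Let $w$ be a smooth function supported in this interval and equal to $1$ on $[\theta_0,1]$. Two integrations by parts give
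\[f_\lambda(u):=\int w(\theta)\,\Phi_\theta(z)\,e(-\lambda\theta)\dd\theta\ll\bigl(1+|\lambda-\psi(u)|\bigr)^{-2}.\]
Put $\mathcal L=\log(2+1/y)$. The $m$th term of \eqref{logeta} is $\ll m^{-2}y^{-1}$, and its $L^1$-norm in $u$ is $\ll m^{-1}e^{-2\pi my}\mathcal L$. Hence $\psi\ll1/y$, and
\[\int\limits_{\mathbb R}(1+|\lambda|)\,\|f_\lambda\|^2\dd\lambda\ll\int\limits_0^1\bigl(1+|\psi(u)|\bigr)\dd u\ll\mathcal L^2.\]
Use the Cauchy--Schwarz inequality for $|\lambda|\leq C/y$, with a large constant $C$, and the bound $\|f_\lambda\|\ll\lambda^{-2}$ for the other $\lambda$.
\end{proof}

It is convenient to work with
\[S(x)=x^{(1-\kappa)/2}\sum_{\nu\leq x}a(\nu)\,\nu^{(\kappa-1)/2}\,e\!\left(\frac{\nu h}k\right),\]
from which partial summation recovers
\begin{equation}\label{partial}
A\!\left(M,\frac hk\right)=S(M)+\frac{\kappa-1}2\int\limits_\theta^MS(x)\,\frac{\mathrm dx}x.
\end{equation}
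Integrating $F(u+i/x)$ against a Dirichlet kernel gives Wilton's bound \cite{Wilton1929}
\begin{equation}\label{wilton}
S(x)\ll x^{1/2}\log(2+x),
\end{equation}
uniformly in $h/k$. The following lemma takes the place of the truncated Voronoi identity.

\begin{lemma}\label{contour}
Let $X=M/k^2$ be large, let $D_0\in[C_0,X^{1/2}]$ be a power of two, and suppose that $U=k^2D_0M^\eps\leq M$. There is a number $\rho\in k^{-1}\mathbb Z$ with $|\rho|\leq1/2$, depending only on $h/k$, such that for the form $F_\theta$ and for $x\in[M,2M]$,
\[S(x)\ll\sum_{x<\nu\leq x+U}|a(\nu)|+k+M^{1/2}\sum_\pm\sum_D\frac1U\int\limits_x^{x+U}\left|I_{D,\pm\rho}\!\left(\theta,\frac v{k^2}\right)\right|\dd v.\]
Here $D$ runs over the powers of two with $D_0\leq D\ll X^{1/2}$.
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be smooth, supported in $[0,1]$ and of integral one. Replace $x^{(\kappa-1)/2}S(x)$ by the average of $v^{(\kappa-1)/2}S(v)$ against $U^{-1}\phi((v-x)/U)\dd v$. The error accounts for the first term of the lemma. The average equals
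\[\frac i{2\pi}\int\limits_{\Im z=1/M}F_\theta\!\left(\frac hk+z\right)\left(\frac1U\int\phi\!\left(\frac{v-x}U\right)e(-vz)\dd v\right)\frac{\mathrm dz}z.\]
The inner integral is $\ll_j(U|z|)^{-j}$ for every $j$, and $F_\theta\ll M^{\kappa/2}$ on the line. So the line may be truncated, with a negligible error, at any two points with $\pm\Re z\asymp1/(k^2D_0)$. It remains to estimate the truncated integral of $F_\theta(h/k+z)\,e(-vz)/z$ for a fixed $v$. Put $t=v/k^2\in[X,3X]$.

Choose $d$ with $hd\equiv1\pmod k$ and $|d|\leq k/2$, put $\rho=-d/k$, and substitute $z=-1/(k^2(w-\rho))$. Then $h/k+z$ is the image of $w$ under an element of $\mathrm{SL}(2,\mathbb Z)$ with bottom row $(k,d)$. Up to a unimodular constant, the integral becomes
\[k^\kappa\int F_\theta(w)\,(w-\rho)^{\kappa-1}\,e\!\left(\frac t{w-\rho}\right)\dd w,\]
taken over an arc of the circle $\Im w=|w-\rho|^2/X$. We choose as end points the lower points of this circle with $\Re w=\pm D_0$. They have $\Im w\asymp D_0^2/X$.

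Let $D_1$ be the least power of two with $D_1^2\geq6X/\theta_0$. Replace the right half of the path by the segments $[D,2D]+iD^2/X$ for $D=D_0,2D_0,\ldots,D_1$, the vertical segments joining them to each other and to the end point, and the ray going up from $2D_1+iD_1^2/X$. Do the same on the left. This is permissible since the integrand is holomorphic and decays as $\Im w\to\infty$.

A horizontal segment on the right contributes $k^\kappa X^{\kappa/2}I_{D,\rho}(\theta,t)$, up to sign. Since $F_\theta(-\overline w)=\overline{F_\theta(w)}$, its mirror image contributes $k^\kappa X^{\kappa/2}|I_{D,-\rho}(\theta,t)|$ in absolute value. A vertical segment at $\Re w=\pm D$ contributes $\ll k^\kappa X^{\kappa/2}D/X$. On the rays, $F_\theta(w)\ll e^{-2\pi\theta_0\Im w}$ and $|e(t/(w-\rho))|\leq e^{\pi\theta_0\Im w}$, so they contribute $\ll k^\kappa X^{(\kappa-1)/2}$. Multiplying by $M^{(1-\kappa)/2}$ gives the lemma.
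\end{proof}

\subsection{Tools for exponential sums and integrals}

The Kusmin--Landau inequality says that $\sum e(f(m))\ll1/\lambda$ over any interval on which $f'$ is monotonic and $\lambda\leq|f'|\leq1/2$; see \cite[Theorem 2.1]{GrahamKolesnik1991}. Together with the second and third derivative tests \cite[Theorems 5.9 and 5.11]{Titchmarsh1986}, it gives the following lemma.

\begin{lemma}\label{vdc}
Let $N\gg1$, and suppose that $|f^{(j)}|\asymp\tau N^{-j}$ for $j=1,2,3$ on an interval of length $\ll N$. Then, summing over this interval,
\[\sum_me(f(m))\ll\frac N{1+\tau}+\min\bigl\{\tau^{1/2},N^{1/2}\,\tau^{1/6}\bigr\}.\]
\end{lemma}

For large phases we use Theorem 1 of Heath-Brown \cite{HeathBrown2017}.

\begin{theorem}\label{HB}
Let $j\geq3$, and let $f$ have a continuous $j$th derivative with $|f^{(j)}|\asymp\lambda$ on an interval of length at most $D$. Then, summing over this interval, and with $J=j(j-1)$,
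\[\sum_ne(f(n))\ll_jD^{1+\eps}\bigl(\lambda^{1/J}+D^{-1/J}+D^{-2/J}\,\lambda^{-2/(jJ)}\bigr).\]
\end{theorem}

\noindent
In particular, the sum is $\ll D^{1-1/J+\eps}$ if $j\geq4$ and $D^{-2}\leq\lambda\leq D^{-1}$.

The stationary phase formula below is contained in Lemmas 3.1, 3.2 and 3.4 of \cite{GrahamKolesnik1991}.

\begin{lemma}\label{stationary}
Let $\phi\in C^4[a,b]$ be real, with $|\phi''|\asymp\lambda$, $\phi'''\ll\lambda/Y$, $\phi^{(4)}\ll\lambda/Y^2$ and $b-a\ll Y$. Then $\int_a^be(\phi(\xi))\dd\xi\ll\lambda^{-1/2}$, and the integral equals
\[\frac{e(\phi(\xi_0)\pm1/8)}{|\phi''(\xi_0)|^{1/2}}+O\!\left(\frac1{\lambda Y}\right)+O\Biggl(\sum_{\xi\in\{a,b\}}\min\left\{\lambda^{-1/2},\frac1{|\phi'(\xi)|}\right\}\Biggr).\]
Here $\pm$ is the sign of $\phi''$ and $\xi_0$ is the zero of $\phi'$. The first two terms are omitted if there is no zero in $[a,b]$.
\end{lemma}

We apply these results to a difference of two fractional linear functions.

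\begin{lemma}\label{mobius}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\mathbb Z)$ with $c\neq0$, and let $\mathcal J\subseteq[0,1]$ be an interval on which $1/4\leq c\xi+d\leq4$ and $0\leq g\xi\leq1$. For $t,t'\in[X,3X]$ and $n,n'\in[D,2D]$ put
\[\phi_n(\xi)=\frac t{n+\xi-\rho}-\frac{t'}{n'+g\xi-\rho}.\]
Then $\int_{\mathcal J}e(\phi_n(\xi))\dd\xi\ll(N|c|)^{-1/2}$. If $D^3<X\leq D^{21}$, then uniformly for real $\beta$,
\[\frac1D\sum_{D\leq n<2D}e(\beta n)\int\limits_{\mathcal J}e(\phi_n(\xi))\dd\xi\ll X^\eps\bigl(D^{-1/420}\,(N|c|)^{-1/2}+N^{-1}\bigr).\]
\end{lemma}

\begin{proof}
The function $\ell(\xi)=(t/t')^{1/2}\,(c\xi+d)\,(n'+g\xi-\rho)$ is affine, and $\ell\asymp D$ on $\mathcal J$. From $g\xi=a/c-1/(c(c\xi+d))$ we get $|a|\leq5|c|$, so the slope satisfies $|\ell'|\asymp D|c|$. We have
\[\phi_n'(\xi)=t\left(\ell(\xi)^{-2}-(n+\xi-\rho)^{-2}\right).\]
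As $D\geq C_0$, Lemma \ref{stationary} applies with $\lambda=N|c|$ and $Y=1/|c|$. This proves the first claim.

Since $|\phi_n'(\xi)|\asymp(N/D)\,|n+\xi-\rho-\ell(\xi)|$, the sum over $n$ of the error terms in Lemma \ref{stationary} is $\ll(N|c|)^{-1/2}+DN^{-1}\log X$, which is acceptable. The stationary point $\xi_n$ is the solution of $n+\xi-\rho=\ell(\xi)$. It is an affine function of $n$ with slope $O(1/D)$, so the condition $\xi_n\in\mathcal J$ restricts $n$ to an interval. There $y(n)=n+\xi_n-\rho\asymp D$ is affine with slope $1+O(1/D)$, and
\[\phi_n''(\xi_n)=\frac{2t\,(1-\ell')}{y(n)^3},\qquad\frac{\mathrm d}{\mathrm dn}\,\phi_n(\xi_n)=-\frac t{y(n)^2}.\]
Thus the main terms have a monotonic amplitude $\asymp(N|c|)^{-1/2}$, and for $j\geq2$ the $j$th derivative of their phase $\beta n+\phi_n(\xi_n)$ has size $XD^{-j-1}$. Choose $j$ with $D^{j-1}<X\leq D^j$. Then $4\leq j\leq21$, and Theorem \ref{HB} with partial summation gives the second claim.
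\end{proof}

\subsection{Lemmas on almost orthogonality}\label{section-orthogonality}

Consider $R$ well spaced points $(\theta_r,t_r)$. We call the intervals $[jD^2,(j+1)D^2[$, $j\in\mathbb Z$, \emph{windows}, and let $B$ be the largest number of indices $r$ with $t_r$ in one window. Thus $B\leq R$ and $B\ll D^2$. Put
\[\Lambda=\begin{cases}
1&\text{if all the $\theta_r$ are equal,}\\
B^{1/2}&\text{if the weights are separated,}\\
B^{2/3}&\text{in general.}
\end{cases}\]
For two of the points write $\alpha=D\,|\theta_r-\theta_s|$ and $\tau=|t_r-t_s|/D$. With a large constant $C$, define
\[K_{rs}=\begin{cases}(1+\alpha)^{-1/2}&\text{if $\tau<C\alpha$,}\\(1+\tau)^{-1}&\text{if $\tau\geq C\alpha$.}\end{cases}\]

\begin{lemma}\label{orthogonality}
Let $\varphi_1,\ldots,\varphi_R$ be vectors of a Hilbert space with $\langle\varphi_r|\varphi_s\rangle\ll K_{rs}+E$, where $E\geq0$. Then, for $|c_r|\leq1$,
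\[\Bigl\|\sum_rc_r\,\varphi_r\Bigr\|^2\ll R\,\Lambda\log X+R^2E.\]
\end{lemma}

\begin{proof}
If the $\theta_r$ lie in an interval of length $1/D$, then $K_{rs}\ll(1+\tau)^{-1}$, and each unit interval of $\tau$ accounts for $O(1)$ values of $s$. So $\sum_sK_{rs}\ll\log X$, and the lemma holds with $\Lambda=1$.

In general $K_{rs}\leq(1+\alpha)^{-1/2}$. Fix $r$. There are $O(B)$ indices $s$ with $\tau<CD$. Since $\alpha\leq D$, the other indices contribute $\ll(B/D)\log X\ll B^{1/2}\log X$ to $\sum_sK_{rs}$. If the weights are separated, the first $O(B)$ indices contribute $\ll B^{1/2}$, and this case follows.

For the last case, cut the range of $\theta$ into strips of width $B^{2/3}/D$. Each strip is covered by $O(B^{2/3})$ intervals of length $1/D$. By the first case and the triangle and Cauchy--Schwarz inequalities, the sum over a strip with $R'$ points has squared norm $\ll R'B^{2/3}\log X+R'^2E$. We may assume that only every second strip is occupied. Points in different strips then have $K_{rs}\leq B^{-1/3}$, so such pairs contribute $\ll R\,(B\cdot B^{-1/3}+B^{1/2}\log X)+R^2E$.
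\end{proof}

For $\xi\in[0,1]$ and real $\theta$ define
\[H(\theta,t;\xi)=\frac1D\sum_{D\leq n<2D}e\!\left(\theta\,(n+\xi)+\frac t{n+\xi-\rho}\right),\]
and put
\[\mathcal N=\sup_{\beta\in\mathbb R}\ \sup_{|c_r|\leq1}\ \int\limits_0^1\Bigl|\sum_rc_r\,H(\theta_r+\beta,t_r;\xi)\Bigr|^2\dd\xi.\]

\begin{lemma}\label{gram}
Suppose that the $\theta_r$ lie in an interval of length $c_0N/D$, where $c_0$ is a small constant, and that the $t_r$ lie in an interval of length $DT_0$, where $T_0\geq N$. Then
\[\mathcal N\ll\frac{R\,\Lambda\log X}D+\frac{R^2}T\min\bigl\{T_0^{1/2},N^{1/2}\,T_0^{1/6}\bigr\}.\]
\end{lemma}

\begin{proof}
Call the minimum $E_0$, so that $E_0\gg N^{1/2}\gg1$. We use Parseval's identity. For $m\in\mathbb Z$ and $\nu_r=m+\theta_r+\beta$,
\[\int\limits_0^1H(\theta_r+\beta,t_r;\xi)\,e(m\xi)\dd\xi=\frac1D\int\limits_D^{2D}e\!\left(\nu_r\,\xi+\frac{t_r}{\xi-\rho}\right)\dd\xi.\]
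Apply Lemma \ref{stationary} with $\lambda=N/D$ and $Y=D$. The main term is
\[\varphi_r(m)=\frac{t_r^{1/4}}{\sqrt2\,D\,\nu_r^{3/4}}\,e\!\left(2\sqrt{t_r\nu_r}+\nu_r\rho+\frac18\right)\]
if $t_r/(2D-\rho)^2\leq\nu_r\leq t_r/(D-\rho)^2$, and $\varphi_r(m)=0$ otherwise. The squares of the errors have sum
\[\ll D^{-2}\bigl(D/N+(D/N)^{1/2}+1/N\bigr)\ll N^{1/2}/T\]
over $m$, so the errors contribute $\ll R^2E_0/T$ to $\mathcal N$.

The inner product of $\varphi_r$ and $\varphi_s$ is a sum over an interval on which $\nu_r\asymp\nu_s\asymp N$. Its amplitude is monotonic and $\asymp1/T$, and its phase is $f(m)=2\sqrt{t_r\nu_r}-2\sqrt{t_s\nu_s}$ up to a constant. We claim that over any subinterval
\begin{equation}\label{kernel}
\sum_me(f(m))\ll N\,K_{rs}+E_0.
\end{equation}
Given this, Lemma \ref{orthogonality} applied to the vectors $D^{1/2}\varphi_r$, with $E=E_0/N$, finishes the proof.

The change from $t_s$ to $t_r$ contributes $\asymp\tau N^{-j}$ to $|f^{(j)}|$, and the change from $\nu_s$ to $\nu_r$ contributes $\asymp\alpha N^{-j}$. If $\tau\geq C\alpha$, then \eqref{kernel} follows from Lemma \ref{vdc}. Suppose that $\tau<C\alpha$, where we may assume that $\alpha\geq1$. Since $\alpha\leq c_0N$, we have $|f'|\leq1/2$. Furthermore
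\[N\,|f'(m)|\asymp T^{-1}\,\bigl|(t_r-t_s)\,\nu_s+t_s\,(\theta_s-\theta_r)\bigr|.\]
On the right is the absolute value of an affine function of $\nu_s$, with slope $\pm\tau/N$ and constant term of size $\asymp\alpha$. Either it is $\gg\alpha$ throughout, or its slope is $\gg\alpha/N$. In both cases $|f'|\gg\alpha^{1/2}/N$ outside an interval of length $N\alpha^{-1/2}$. As $f''$ has at most one zero, the Kusmin--Landau inequality bounds the sum by $\ll N\alpha^{-1/2}+1$.
\end{proof}

\subsection{A lemma on continued fractions}

For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\mathbb Z)$ with $d>0$, define the integer $\Psi(\gamma)$ by
\[\log\eta^{24}(\gamma w)=\log\eta^{24}(w)+12\log(cw+d)+2\pi i\,\Psi(\gamma).\]
Then
\begin{equation}\label{modular}
F_\theta(\gamma w)=e(\theta\,\Psi(\gamma))\,(cw+d)^\kappa\,F_\theta(w).
\end{equation}

\begin{lemma}\label{dissection}
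Let $1\leq Q\leq X$. Up to a null set, $[0,1]$ is the union of non-overlapping intervals $\gamma[0,1]$ with $\gamma\in\mathrm{SL}(2,\mathbb Z)$. The matrices fall into classes $\mathcal G(P)$, where $P>Q/2$ runs over powers of two, with the following properties.

\textup{(i)} If $\gamma\in\mathcal G(P)$, then $P\leq cu+d\leq4P$ for $u\in[0,1]$, and $\Psi(\gamma)\ll P^2/Q^2$.

\textup{(ii)} The intervals of the class $\mathcal G(P)$ have total length $\ll(Q/P)\log^2X$. Consequently $\#\mathcal G(P)\ll QP\log^2X$.
\end{lemma}

\begin{proof}
Let $a_j$ be the partial quotients of an irrational $\xi\in[0,1]$, let $q_j$ be the denominators of its convergents, and put $s_j=a_1+\ldots+a_j$. Stop the expansion at the first $j\geq1$ for which
\[q_j^2\geq Q^2s_j.\]
Since $s_j\leq q_j$, this happens at the latest when $q_j\geq Q^2$, and so $j\ll\log X$. The numbers with the same stopped expansion fill the image of $[0,1]$ under $u\mapsto[0;a_1,\ldots,a_{j-1},a_j+u]$. For odd $j$ we replace $u$ by $1-u$. The resulting map is given by a matrix $\gamma\in\mathrm{SL}(2,\mathbb Z)$ with $q_j\leq cu+d\leq2q_j$, and we put it into $\mathcal G(P)$ if $P\leq q_j<2P$.

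The map $\gamma$ is a composition of $O(s_j)$ maps $w\mapsto w\pm1$ and $w\mapsto-1/w$, each of which changes $\Im\log\eta^{24}$ by $O(1)$. Hence $\Psi(\gamma)\ll s_j\leq q_j^2/Q^2$, which proves (i).

Given $a_1,\ldots,a_{j-1}$, the proportion of $\xi$ with $a_j\geq Y$ is $\ll1/Y$. Therefore $\int_0^1s_j^{1/2}\dd\xi\ll j$. Also, as $q_j\leq2a_jq_{j-1}$, the proportion with $q_j\geq P$ is $\ll q_{j-1}/P$. If the expansion has not been stopped before step $j$, then $q_{j-1}\leq Q\,(1+s_{j-1}^{1/2})$. So the set of $\xi$ stopped at step $j$ with $q_j\geq P$ has measure $\ll jQ/P$. Sum over $j$, and note that each interval in the class has length $\asymp P^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{large}}

We keep the notation of Subsection \ref{section-orthogonality}. The theorem will follow from two inequalities.

\begin{lemma}\label{main}
If $|I(\theta_r,t_r)|\geq V$ at $R$ well spaced points, then
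\begin{equation}\label{basic}
R^2V^2\ll X^\eps\mathcal N+R^2\,T^{-2}.
\end{equation}
Suppose also that $D\leq X^{3/10}$ and that every occupied window contains at least $B/2$ points. Then, for $1\leq Q\leq N^{1/2}$,
\begin{equation}\label{master}
R^2V^2\ll X^\eps\left(\frac{\mathcal N}{Q^2}+\frac{R^2\,\omega\,Q}{N^{1/2}}+\frac{R^2Q^2}N\right)
\end{equation}
with $\omega=\Lambda/B$. If $D\geq X^{1/21}$, then \eqref{master} also holds with $\omega=D^{-1/420}$.
\end{lemma}

\paragraph{Proof of Theorem \ref{large}.}
Under the hypotheses of Lemma \ref{gram}, inequality \eqref{basic} gives
\begin{equation}\label{halasz}
R\,V^2\ll X^\eps\left(\frac\Lambda D+\frac RT\min\bigl\{T_0^{1/2},N^{1/2}\,T_0^{1/6}\bigr\}\right).
\end{equation}
Taking $R=1$ and $T_0=N$ shows that $I(\theta,t)\ll X^\eps D^{-1/2}$.

For (b), cut the range of $\theta$ into $O(1+D/N)$ intervals of length $c_0N/D$, and apply \eqref{halasz} with $T_0=2T$ to the $R_1$ points in one of them. The last term is absorbed by the left-hand side, since $N^{1/2}T^{-5/6}=X^{-1/3}D^{-1/6}$. As $\Lambda\leq R_1^{1/2}$, we get $R_1\ll X^\eps D^{-2}V^{-4}$, and \eqref{LV4} follows.

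For (c), put $W=TV^2\geq X^{2\eps}N^{1/2}$ and
\[T_0=X^{-\eps}\max\{W^2,W^6N^{-3}\}\geq\max\{N,X^{-\eps}\,W^4N^{-3/2}\}.\]
Cut the range of $t$ into intervals of length $DT_0$. In each of them the last term of \eqref{halasz} is absorbed, and $\Lambda=1$. Hence $R\ll X^\eps D^{-1}V^{-2}(1+T/T_0)$. Since $T/T_0\leq X^{-3/2+\eps}V^{-8}$, this is \eqref{LV5}.

In (a) we have $N\geq D$. At the cost of a factor $O(\log X)$ in $R$, we may assume that the $\theta_r$ lie in an interval of length $c_0$, and that every occupied window contains at least $B/2$ points. Lemma \ref{gram} gives $\mathcal N\ll X^\eps R\Lambda/D+R^2T^{-1/2}$. By the hypothesis on $V$, the second term is absorbed in both \eqref{basic} and \eqref{master}. So \eqref{basic} gives
\begin{equation}\label{first}
R\ll X^\eps\,\Lambda\,D^{-1}\,V^{-2}.
\end{equation}
Choose $Q=X^{-\eps}N^{1/2}\min\{V^2/\omega,V\}$. If $Q\geq1$, then the last two terms of \eqref{master} are absorbed, and $R\ll X^\eps\Lambda/(DV^2Q^2)$. If $Q<1$, the same bound follows from \eqref{first}. Thus
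\[R\ll X^\eps\left(\frac{\Lambda\,\omega^2}{T\,V^6}+\frac\Lambda{T\,V^4}\right).\]
As $\Lambda\leq R$, the hypothesis on $V$ allows us to drop the second term.

For general points, $\Lambda=B^{2/3}$ and $\omega=\Lambda/B$ give \eqref{LV1}. For separated weights, $\Lambda=B^{1/2}$ and $\omega=\Lambda/B$ give
\begin{equation}\label{second}
R\ll X^\eps\,B^{-1/2}\,T^{-1}\,V^{-6}.
\end{equation}
The geometric mean of \eqref{first} and \eqref{second} is \eqref{LV2}. If $D\geq X^{1/21}$, the other value of $\omega$ gives $R\ll X^\eps B^{1/2}D^{-1/210}T^{-1}V^{-6}$, and the geometric mean of this and \eqref{second} is \eqref{LV3}.\qed

\paragraph{Proof of Lemma \ref{main}.}
We begin with \eqref{master}. Cut the path of $I(\theta,t)$ into the segments $n+\gamma[0,1]+i/N$, where $D\leq n<2D$ and $\gamma$ comes from Lemma \ref{dissection}. The classes with $P>N^{1/2}/10$ contribute $\ll X^\eps QN^{-1/2}$ to $I(\theta,t)$, which is covered by the last term of \eqref{master}. There are $O(\log X)$ other classes. We consider one of them, $\mathcal G=\mathcal G(P)$, and put $L=N/P^2\geq100$.

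\medskip\noindent\emph{Transformation of the integral.}
For $\gamma\in\mathcal G$ and $u\in[0,1]$ write
\[w=u+\frac iL,\qquad\xi=\gamma u,\qquad p=\frac{cu+d}P\in[1,4],\qquad v=\frac{n+\xi-\rho}D\in\left[\frac12,3\right].\]
Then $cw+d=Pp\,(1+O(1/L))$ and
\[\gamma w=\xi+\frac i{L\,(cu+d)\,(cw+d)}=\xi+\frac i{Np^2}\left(1+O\!\left(\frac1L\right)\right).\]
By Cauchy's theorem we may replace the segment by the curve $z=n+\gamma w$, $0\leq u\leq1$. The error is $O(1/N)$, since the corresponding end points are joined by segments of length $O(1/N)$ at height $\asymp1/N$. On this curve, Taylor's formula gives
\[e\!\left(\frac t{z-\rho}\right)=e\!\left(\frac t{n+\xi-\rho}\right)\exp\!\left(\frac{2\pi t}{Xv^2p^2}\right)\left(1+O\!\left(\frac1L+\frac1T\right)\right).\]
Note that $L\leq T$. By \eqref{modular} and $\mathrm dz=(cw+d)^{-2}\dd u$, the integral over the segment is
\[\frac{e(\theta\,\Psi(\gamma))}{P^2}\int\limits_0^1\Phi_\theta(w)\,\Omega\;e\!\left(\theta\,(n+\xi)+\frac t{n+\xi-\rho}\right)\dd u+O\!\left(\frac1N\right),\]
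where
\[\Omega=e(-\theta\xi)\,p^{\kappa-2}\,v^{\kappa-1}\exp\!\left(\frac{2\pi t}{Xv^2p^2}\right).\]
The error terms contribute $\ll\#\mathcal G/N\ll X^\eps QN^{-1/2}$ to $I(\theta,t)$, which is again acceptable.

Now sum over the points $(\theta_r,t_r)$, with unimodular coefficients which turn $I(\theta_r,t_r)$ into its absolute value. The factor $\Omega$ is a fixed smooth function of $(\theta,t/X,\xi,v,p)$ on a fixed box. Extend it to a smooth periodic function and expand it into a Fourier series. The coefficients decay faster than any power, and all our bounds will be polynomial in the frequency, so it suffices to treat a single character. Its dependence on $\theta_r$ and $t_r$ goes into the coefficients. Its dependence on $v$ replaces each $\theta_r(n+\xi)$ by $(\theta_r+\beta)(n+\xi)$, with one and the same $\beta$. Its dependence on $\xi$ and $p$ is a factor $b_\gamma(u)$ with $b_\gamma\ll1$ and $b_\gamma'\ll1$.

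Next apply Lemma \ref{separation} to $\Phi_{\theta_r}(w)$, and put $e(\lambda\theta_r)$ into the coefficients too. It remains to show that $|\Sigma|^2$ is bounded by the right-hand side of \eqref{master}, where
\[\Sigma=\frac1{P^2}\int\limits_0^1f(u)\sum_{\gamma\in\mathcal G}b_\gamma(u)\,H_\gamma(\gamma u)\dd u,\qquad
H_\gamma(\xi)=\sum_rc_r\,e(\theta_r\Psi(\gamma))\,H(\theta_r+\beta,t_r;\xi),\]
with $\|f\|\leq1$ and $|c_r|\leq1$. By the Cauchy--Schwarz inequality,
\[|\Sigma|^2\leq\frac1{P^4}\sum_{\gamma,\gamma'\in\mathcal G}|J(\gamma,\gamma')|,\qquad
J(\gamma,\gamma')=\int\limits_0^1b_\gamma(u)\,\overline{b_{\gamma'}(u)}\,H_\gamma(\gamma u)\,\overline{H_{\gamma'}(\gamma'u)}\dd u.\]
In $J(\gamma,\gamma')$ we substitute $\xi=\gamma u$. The Jacobian $\mathrm du/\mathrm d\xi=(cu+d)^2$ is monotonic and $\asymp P^2$.

\medskip\noindent\emph{The diagonal terms.}
The function $H_\gamma$ depends on $\gamma$ only through $\Psi(\gamma)$, which takes $O(P^2/Q^2)$ values. Since the intervals $\gamma[0,1]$ do not overlap,
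\[\frac1{P^4}\sum_\gamma|J(\gamma,\gamma)|\ll\frac1{P^2}\sum_\gamma\int\limits_{\gamma[0,1]}|H_\gamma(\xi)|^2\dd\xi\ll\frac{\mathcal N}{Q^2}.\]
This step is the reason for the stopping rule in Lemma \ref{dissection}.

\medskip\noindent\emph{The off-diagonal terms.}
Let $\gamma\neq\gamma'$ have bottom rows $(c,d)$ and $(c',d')$, and let $g=\gamma'\gamma^{-1}$ have bottom row $(c^*,d^*)$. Then $c^*=c'd-d'c\neq0$, since no integer translation maps $\gamma[0,1]$ onto $\gamma'[0,1]$. Also $c^*\xi+d^*=(c'u+d')/(cu+d)\in[1/4,4]$. So Lemma \ref{mobius} applies to $g$ on every subinterval of $\gamma[0,1]$. We claim that, for both values of $\omega$,
\begin{equation}\label{pair}
J(\gamma,\gamma')\ll X^\eps\,R^2P^2\bigl(\omega\,(N|c^*|)^{-1/2}+N^{-1}\bigr).
\end{equation}

For $\omega=D^{-1/420}$, open $H_\gamma$ as a sum over $r$ and $n$, and $H_{\gamma'}$ as a sum over $s$ and $n'$. Fix $r$, $s$ and $n'$. The weight
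\[b_\gamma(u)\,\overline{b_{\gamma'}(u)}\,e\bigl((\theta_r+\beta)\,\xi-(\theta_s+\beta)\,g\xi\bigr)\,\frac{\mathrm du}{\mathrm d\xi}\]
does not depend on $n$, and its size and total variation are $\ll P^2$. Remove it by partial integration, and apply the second part of Lemma \ref{mobius} to the sum over $n$. This gives \eqref{pair}.

For $\omega=\Lambda/B$, choose one point $t_{\mathcal W}$ among the $t_r$ in each occupied window $\mathcal W$, and write
\[H_\gamma(\xi)=\frac1D\sum_{\mathcal W}\sum_{D\leq n<2D}h_{\mathcal W}(n+\xi)\,e\!\left(\frac{t_{\mathcal W}}{n+\xi-\rho}\right),\]
where
\[h_{\mathcal W}(y)=\sum_{t_r\in\mathcal W}c_r\,e\!\left(\theta_r\Psi(\gamma)+(\theta_r+\beta)\,y+\frac{t_r-t_{\mathcal W}}{y-\rho}\right).\]
The first and second derivative tests give
\[\frac1D\int\limits_D^{2D}e\!\left((\theta_r-\theta_s)\,y+\frac{t_r-t_s}{y-\rho}\right)\dd y\ll K_{rs}.\]
Since $|t_r-t_{\mathcal W}|\leq D^2$, the derivative $h_{\mathcal W}'$ is a sum of two functions of the same shape as $h_{\mathcal W}$, one of them multiplied by $D^2/(y-\rho)^2\ll1$. Lemma \ref{orthogonality} and the Cauchy--Schwarz inequality therefore give
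\[\frac1D\int\limits_D^{2D}\bigl(|h_{\mathcal W}|+|h_{\mathcal W}'|\bigr)\dd y\ll(B\,\Lambda\log X)^{1/2}.\]
The size and the total variation of $h_{\mathcal W}$ on $[n,n+1]$ are bounded by the integral of $|h_{\mathcal W}|+|h_{\mathcal W}'|$ over that interval. Treat $H_{\gamma'}$ in the same way. There are at most $2R/B$ occupied windows, so partial integration and the first part of Lemma \ref{mobius} give
\[J(\gamma,\gamma')\ll P^2\,(N|c^*|)^{-1/2}\,(R/B)^2\,B\,\Lambda\log X.\]
This proves \eqref{pair}.

Given $\gamma$ and $c^*$, the row $(c',d')$ is determined up to integer multiples of $(c,d)$. Since $d,d'\in[P,4P]$, and distinct elements of $\mathcal G$ have distinct bottom rows, there are $O(1)$ possible $\gamma'$. Hence $\sum_{\gamma'\neq\gamma}|c^*|^{-1/2}\ll(\#\mathcal G)^{1/2}$. As $\#\mathcal G\ll X^\eps QP$ and $P\gg Q$, the off-diagonal terms contribute
\[\ll X^\eps\,\frac{R^2}{P^2}\left(\frac{\omega\,(QP)^{3/2}}{N^{1/2}}+\frac{(QP)^2}N\right)\ll X^\eps R^2\left(\frac{\omega\,Q}{N^{1/2}}+\frac{Q^2}N\right).\]
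This completes the proof of \eqref{master}.

\medskip
For \eqref{basic}, carry out the transformation step with the identity matrix alone, with $P=1$ and $L=N$. Now the path is not moved, and $cw+d=1$ and $\gamma w=\xi+i/N$ exactly. The only error is the $O(1/T)$ from Taylor's formula, and $N\gg1$ is all that is needed. We arrive at $\Sigma$ with a single term, and $|\Sigma|^2\ll\mathcal N$.\qed

\section{Proof of Theorem \ref{pointwise}}

Let $M$ be a large power of two, let $k\leq M^{1/5}$, and put $X=M/k^2\geq M^{3/5}$. In Lemma \ref{contour} take for $D_0$ the least power of two with
\[D_0\geq\max\bigl\{C_0,k^{-2/3}\,M^{1/15-3\delta}\bigr\}.\]
Then $U\leq M^{1/2}$, and by Lemma \ref{rankin},
\[\sum_{x<\nu\leq x+U}|a(\nu)|\ll U^{1/2}\,M^{3/10+\eps}\ll k\,M^{3/10+\eps}+k^{2/3}\,M^{1/3-\delta}.\]
Put $V=k^{2/3}M^{-1/6-\delta}/\log M$. For each $D$ in Lemma \ref{contour} and each $\rho\in k^{-1}\mathbb Z$ with $|\rho|\leq1/2$, let $\mathcal E(M,k,D,\rho)$ be the set of $\theta\in[\theta_0,1]$ such that $|I_{D,\rho}(\theta,t)|\geq V$ for some $t\in[X,3X]$.

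If $\theta$ belongs to only finitely many of these sets, then Lemma \ref{contour} gives
\[S(x)\ll k^{2/3}\,x^{1/3-\delta}+k\,x^{3/10+\eps}\]
for $x\in[M,2M]$, whenever $M$ is large enough and $k\leq M^{1/5}$. For the remaining $x$ and $k$ the same bound follows from \eqref{wilton}. By \eqref{partial}, the theorem holds for such $\theta$.

It remains to estimate the sets. Take a maximal $1/D$-separated subset of $\mathcal E(M,k,D,\rho)$, with $R$ elements. We have $V\geq X^{-1/6}M^{-2\delta}$. So the condition on $V$ in Theorem \ref{large}(a) holds when $D\leq X^{3/10}$, and that in (b) holds when $D>X^{3/10}$. Note also that
\[T^{-1}V^{-6}=D\,k^{-2}\,M^{6\delta}\log^6M.\]
There are three cases.

If $D\leq X^{3/10}$ and $D\leq k^2M^{-7\delta}$, then \eqref{LV1} gives $R\ll M^{-\delta+\eps}$, so that $R=0$.

If $k^2M^{-7\delta}<D\leq X^{3/10}$, then $D^4\geq D_0^3\,k^2M^{-7\delta}\geq M^{1/5-16\delta}$. Hence $D\geq M^{1/21}$, and \eqref{LV3} gives $R\ll M^{-1/8820+\eps}\,T^{-1}V^{-6}$.

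If $D>X^{3/10}$ and $R\geq1$, then $DV^2\ll X^\eps$ by the first assertion of Theorem \ref{large}. Multiplying \eqref{LV4} by $X^\eps/(DV^2)$, we get
\[R\ll X^\eps\bigl(XD^{-4}+D^{-1}\bigr)\,T^{-1}V^{-6}\ll X^{-1/5+\eps}\,T^{-1}V^{-6}.\]

Put $\delta_1=10^{-5}$. Since $1/8820-6\delta>\delta_1$, in every case $R\ll D\,k^{-2}M^{-\delta_1}$. The set $\mathcal E(M,k,D,\rho)$ is covered by $R$ intervals of length $2/D$. There are $O(k)$ values of $\rho$, and $D\ll M^{1/2}$. Therefore
\[\sum_{M,k,D,\rho}R\,D^{-(1-\delta_1)}\ll\sum_MM^{-\delta_1/2}\log^2M<\infty.\]
It follows that the set of $\theta$ lying in infinitely many of the sets has Hausdorff dimension at most $1-\delta_1$.\qed

\section{Proof of Theorem \ref{tenth}}

Countably many fractions and values of $\eps$ suffice, so we fix $h/k$ and $\eps$. By \eqref{partial} and H\"older's inequality, it is enough to prove the bound for $S(x)$, with $M$ a large power of two. Apply Lemma \ref{contour} with $D_0$ a constant, so that $U\ll M^\eps$ and $X\asymp M$. Lemma \ref{rankin} gives $a(\nu)\ll\nu^{3/10+\eps}$, and so the short sum contributes
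\[\ll M^\eps\sum_{\nu\leq3M}|a(\nu)|^{10}\ll M^{12/5+\eps}\sum_{\nu\leq3M}|a(\nu)|^2\ll M^{17/5+\eps}\]
to the tenth moment. By H\"older's inequality, it remains to show that for almost every $\theta$, for all large $M$ and all the $D$ and $\pm\rho$ which occur,
\[\int\limits_X^{3X}|I(\theta,t)|^{10}\dd t\ll X^{-3/2+O(\eps)}.\]

Let $\mu(\theta,V)$ be the measure of the set of $t\in[X,3X]$ with $|I(\theta,t)|\geq V$. The values of $|I|$ below $2X^{-1/4+\eps}$ are harmless. So we need
\begin{equation}\label{goal}
\mu(\theta,V)\,V^{10}\ll X^{-3/2+O(\eps)}
\end{equation}
for the powers of two $V$ with $X^{-1/4+\eps}\leq V\ll1$. For each $M$ there are $O(\log^2M)$ pairs $(D,V)$. By the Borel--Cantelli lemma, it suffices to prove \eqref{goal} for each pair outside a set of $\theta$ of measure $O(X^{-\eps})$.

Suppose first that $V\leq X^{-3/16+\eps}$. Applying \eqref{LV5} to a maximal $D$-separated set of values of $t$, we find for every $\theta$ that
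\[\mu(\theta,V)\,V^{10}\ll X^\eps\bigl(V^8+X^{-3/2}\bigr)\ll X^{-3/2+9\eps}.\]

Next let $V>X^{-3/16+\eps}$ and $D\geq X^{1/4}$. Then \eqref{LV4} applies. It shows that $\mu(\theta,V)=0$ outside a set of measure
\[\ll X^\eps\bigl(D^{-3}+X^{-1}\bigr)V^{-4}\ll X^{-3\eps}.\]

Finally let $V>X^{-3/16+\eps}$ and $D<X^{1/4}$. Then $V\geq X^\eps T^{-1/4}$, and Theorem \ref{large}(a) applies. If $V^4>X^{-1/2+2\eps}/D$, then by \eqref{LV2} we have $\mu(\theta,V)=0$ outside a set of measure $\ll X^{-\eps}$. Otherwise we use \eqref{LV1}. The set of $(\theta,t)$ with $|I(\theta,t)|\geq V$ is covered by rectangles of size $(2/D)\times2D$ centred at the points of a maximal well spaced subset. Hence
\[\int\limits_{\theta_0}^1\mu(\theta,V)\dd\theta\ll X^\eps\,T^{-1}V^{-6}.\]
Outside a set of measure $O(X^{-\eps})$ we therefore have
\[\mu(\theta,V)\,V^{10}\leq X^{2\eps}\,\frac{V^4}T\leq\frac{X^{-1/2+4\eps}}{DT}=X^{-3/2+4\eps}.\]
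This proves \eqref{goal} in all cases.\qed

\section{Proof of Theorem \ref{short}}

Again fix $h/k$ and $\eps$, and let $M$ be a large power of two. Apply Lemma \ref{contour} with $D_0$ the least power of two exceeding $X^\sigma$, and put $V=X^{\sigma-1/2+\eps}$ and $s=2/\sigma-6$. As in the proof of Theorem \ref{pointwise}, the set of $\theta$ with $\max_t|I(\theta,t)|\geq V$ is covered by $R$ intervals of length $2/D$, where $R$ counts points with separated weights.

Since $D\geq X^\sigma$ and $\sigma\geq4/13$, we have $V\geq X^{-1/6+\eps}D^{-1/12}$. So \eqref{LV4} gives
\[R\ll X^{-3\eps}\bigl(D^{-2}X^{2-4\sigma}+D\,X^{1-4\sigma}\bigr).\]
The first term in the parentheses is at most $D^s$, because $X\leq D^{1/\sigma}$. By the first assertion of Theorem \ref{large}, $R=0$ unless $D\ll X^{1-2\sigma}$. In that case the second term is
\[\ll D^{(2-6\sigma)/(1-2\sigma)}\leq D^s,\]
because $1-4\sigma<0$ and $1-2\sigma\geq\sigma$. Thus $RD^{-s}\ll X^{-3\eps}$, which is summable over $D$ and $M$.

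Consequently, for all $\theta$ outside a set of Hausdorff dimension at most $s$, we have $|I(\theta,t)|<V$ for all large $M$ and all the $D$, $\pm\rho$ and $t$ which occur. For these $\theta$ and large $x$, Lemma \ref{contour} gives
\[S(x)\ll x^{\sigma+\eps}+\sum_{x<\nu\leq x+x^{\sigma+2\eps}}|a(\nu)|.\]
By Lemma \ref{rankin}, $\sum_{\nu\leq x}|a(\nu)|\ll x^{1+\eps}$. Hence the integral in \eqref{partial} is $\ll M^{\sigma+3\eps}$, and the theorem follows.\qed

\begin{thebibliography}{99}

\bibitem{Bruggeman1994}
R. W. Bruggeman, \emph{Families of Automorphic Forms}, Monographs in Mathematics 88, Birkh\"auser, 1994.

\bibitem{Carleson1980}
L. Carleson, Some analytic problems related to statistical mechanics, in \emph{Euclidean Harmonic Analysis}, Lecture Notes in Mathematics 779, Springer, 1980, 5--45.

\bibitem{Deligne1974}
P. Deligne, La conjecture de Weil. I, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 43 (1974), 273--307.

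\bibitem{EHK2008}
A.-M. Ernvall-Hyt\"onen and K. Karppinen, On short exponential sums involving Fourier coefficients of holomorphic cusp forms, \emph{Int. Math. Res. Not.} (2008), rnn022.

\bibitem{FFT2016}
L. Flaminio, G. Forni and J. Tanis, Effective equidistribution of twisted horocycle flows and horocycle maps, \emph{Geom. Funct. Anal.} 26 (2016), 1359--1448.

\bibitem{GrahamKolesnik1991}
S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, London Mathematical Society Lecture Note Series 126, Cambridge University Press, 1991.

\bibitem{HafnerIvic1989}
J. L. Hafner and A. Ivi\'c, On sums of Fourier coefficients of cusp forms, \emph{Enseign. Math.} 35 (1989), 375--382.

\bibitem{HeathBrown2017}
D. R. Heath-Brown, A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value, \emph{Proc. Steklov Inst. Math.} 296 (2017), 88--103; arXiv:1601.04493.

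\bibitem{HMQ2023}
R. Holowinsky, R. Munshi and Z. Qi, Beyond the Weyl barrier for $\mathrm{GL}(2)$ exponential sums, \emph{Adv. Math.} 426 (2023); arXiv:2104.05157.

\bibitem{Ivic1983}
A. Ivi\'c, Large values of the error term in the divisor problem, \emph{Invent. Math.} 71 (1983), 513--520.

\bibitem{Jutila1987}
M. Jutila, \emph{Lectures on a Method in the Theory of Exponential Sums}, Tata Institute Lectures on Mathematics and Physics 80, Springer, 1987.

\bibitem{Munshi2018}
R. Munshi, Sub-Weyl bounds for $GL(2)$ $L$-functions, arXiv:1806.07352.

\bibitem{Rankin1939}
R. A. Rankin, Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions. II, \emph{Proc. Cambridge Philos. Soc.} 35 (1939), 357--372.

\bibitem{Rankin1977}
R. A. Rankin, \emph{Modular Forms and Functions}, Cambridge University Press, 1977.

\bibitem{Rankin1989}
R. A. Rankin, Sums of cusp form coefficients, in \emph{Automorphic Forms and Analytic Number Theory (Montr\'eal, 1989)}, Universit\'e de Montr\'eal, 1990, 115--121.

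\bibitem{Selberg1940}
A. Selberg, Bemerkungen \"uber eine Dirichletsche Reihe, die mit der Theorie der Modulformen nahe verbunden ist, \emph{Arch. Math. Naturvid.} 43 (1940), 47--50.

\bibitem{Titchmarsh1986}
E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, second edition, Oxford University Press, 1986.

\bibitem{Tomas1975}
P. A. Tomas, A restriction theorem for the Fourier transform, \emph{Bull. Amer. Math. Soc.} 81 (1975), 477--478.

\bibitem{Vardi1993}
I. Vardi, Dedekind sums have a limiting distribution, \emph{Int. Math. Res. Not.} (1993), 1--12.

\bibitem{Vesalainen2017}
E. V. Vesalainen, Moments and oscillations of exponential sums related to cusp forms, \emph{Math. Proc. Cambridge Philos. Soc.} 162 (2017), 479--506; arXiv:1402.2746.

\bibitem{Wilton1929}
J. R. Wilton, A note on Ramanujan's arithmetical function $\tau(n)$, \emph{Proc. Cambridge Philos. Soc.} 25 (1929), 121--129.

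\bibitem{Wu2009}
J. Wu, Power sums of Hecke eigenvalues and application, \emph{Acta Arith.} 137 (2009), 333--344.

\end{thebibliography}

\end{document}
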